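\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{hypotheses}[equation]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rm}{\mathbb{R}^m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{[0,T]}
\newcommand{\io}{[t_o,T]}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\cov}{\mathsf{c}}
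\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Jf}{\overrightarrow{J}}
\newcommand{\Jb}{\overleftarrow{J}}
\newcommand{\Bf}{\overrightarrow{b}}
\newcommand{\Bb}{\overleftarrow{b}}
\newcommand{\Law}{\mathrm{Law}}

\title[Time reversal with singular marginals]{Time reversal of L\'evy driven equations with singular marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when the time reversal of a stochastic differential equation driven by a L\'evy process is a semimartingale, if nothing is known about its marginals. We prove that it is, for every initial law, when the coefficients are real analytic, the noise fields commute (for instance when the noise is additive), and no linear functional of the noise is a compound Poisson process. No ellipticity is needed and the L\'evy measure may be arbitrarily singular. The backward jump kernel solves the flux equation, and the result passes to every path measure with finite relative entropy. None of the three conditions can be dropped. In particular, time reversal can destroy the semimartingale property of a scalar linear equation with jumps, of a L\'evy process in any non-abelian connected matrix group, and of a planar diffusion with $C^\infty_b$ coefficients.
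\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reading a process backward in time preserves the Markov property, but may destroy the semimartingale property \cite{Wal82}. Before computing backward characteristics, one must therefore know that they exist.

For L\'evy processes they always do. This theorem of Kurtz, published by Jacod and Protter \cite{JP88}, asks nothing of the L\'evy measure. To our knowledge, there is no result of comparable generality for stochastic differential equations driven by a L\'evy process. The available theorems rely on Lebesgue densities for the marginals, or on a comparison with a reference process whose reversal is already known. Neither can be expected for a degenerate equation which starts from a point and is driven by a singular L\'evy measure. The present article extends Kurtz's theorem to a large class of nonlinear equations, and shows that the conditions defining this class cannot be removed.

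\subsubsection*{Entropic optimal transport}
In the Schr\"odinger problem one minimizes the relative entropy $H(P|R)$ with respect to a reference path measure $R$, and one needs to reverse any $P$ for which this entropy is finite. Conforti and L\'eonard \cite{CL22} treat this question for processes with jumps. They identify the backward jump kernel $\Jb$ as the solution of the flux equation
\begin{equation}\label{eq-flux}
\pp_t(dy)\,\Jb_{t,y}(dx)=\pp_t(dx)\,\Jf_{t,x}(dy),
\end{equation}
where $\pp_t$ is the law at time $t$ and $\Jf$ is the forward kernel. When the paths have unbounded variation, their general theorem assumes that $R$ has positive $C^1$ marginal densities, and their examples use a reversible process or a L\'evy process as a reference. They leave open the addition of a drift to the latter, because the marginals are then hard to control. Our approach needs no regularity of the marginals.

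\subsection*{Main results of the article}
They are Theorems \ref{res-main} and \ref{res-sharp}. Consider first the equation
\begin{equation}\label{eq-add}
dX_t=b(t,X_t)\,dt+\sigma\,dL_t,\qquad 0\le t\le T,
\end{equation}
where $L$ is a L\'evy process, $\sigma$ is any constant matrix and the initial law is arbitrary. Suppose that $b$ is real analytic and causes no explosion, and that no linear functional of $L$ is a nonzero compound Poisson process, up to a drift. Theorem \ref{res-main} states that the reversal of $X$ is a semimartingale with absolutely continuous characteristics, and that \eqref{eq-flux} has a solution which is its jump kernel. The same holds for multiplicative noise along commuting vector fields, and for every Markov measure which is absolutely continuous with respect to the law of $X$.

Theorem \ref{res-sharp} shows that each assumption is needed.
\begin{enumerate}
\item For \emph{any} analytic Lipschitz noise fields which do not commute, there is a L\'evy process for which the reversed solution of the driftless equation is not a semimartingale.
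\item For \emph{any} L\'evy process of unbounded variation, Brownian motion included, there is an equation \eqref{eq-add} with a $C^\infty_b$ drift whose reversed solution is not a semimartingale.
\item For \emph{any} L\'evy process with a compound Poisson functional, there is an equation \eqref{eq-add} with an affine drift for which \eqref{eq-flux} has no solution.
\end{enumerate}

The backward filtration contains the terminal position, so the issue is how much this position reveals about the past. In (1) and (2) it reveals everything, with probability close to one. The positive result rests on
\begin{enumerate}[(i)]
\item an identity principle: a random analytic function which vanishes along the path of $L$ vanishes everywhere (Proposition \ref{res-id});
\item a conditional absolute continuity theorem: once the sizes of the jumps are frozen, the randomness of their times spreads the solution over a rectifiable set (Theorem \ref{res-ac}).
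\end{enumerate}
Kurtz's theorem takes care of the remaining directions, in which the law may be singular.

\subsection*{Literature}
For diffusions, see Haussmann and Pardoux \cite{HP86}, Millet, Nualart and Sanz \cite{MNS89} and Quastel \cite{Qua02}, who work with densities. See also F\"ollmer \cite{Foe85} and Cattiaux, Conforti, Gentil and L\'eonard \cite{CCGL23}, who work under a finite entropy condition. With jumps, the closest works are \cite{JP88} and \cite{CL22}. Recent applications to generative models, such as \cite{QWZ26}, assume a smooth positive density.

Several ideas are borrowed. Time reversal was treated as an enlargement of filtration in \cite{Par86,JP88}, and Section \ref{sec-abs} is a variant of Jacod's criterion \cite{Jac85}, whose use in the presence of densities is classical \cite[Ch.~VI]{Pro05}. Differentiation with respect to jump times goes back to Carlen and Pardoux \cite{CP90}. Nourdin and Simon \cite{NS06}, Kulik \cite{Kul06} and Simon \cite{Sim11} used the drift to obtain Lebesgue densities under irregular L\'evy noise. Theorem \ref{res-ac} differs from their results in that it is conditional on the noise and has no rank assumption. Its brackets are those of Sussmann and Jurdjevic \cite{SJ72}, and the identity principle is in the spirit of the true roughness of Friz and Shekhar \cite{FS13}. Hiding the past in one number is the idea of Walsh's counterexample \cite{Wal82}. Here it has to be carried out by a Markov equation with smooth, or even prescribed, coefficients.

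\subsection*{Outline of the article}
Section \ref{sec-hyp} contains the hypotheses and the main results, and Section \ref{sec-ex} gives examples. Section \ref{sec-abs} reduces time reversal to an absolute continuity property. This property is proved in Section \ref{sec-ac}, by means of the identity principle of Section \ref{sec-id}. The counterexamples are built in Section \ref{sec-sharp}.

\subsection*{Notation}
The underlying probability is $\PP$, and $\Law(\cdot)$ is the law under $\PP$. Path measures live on $D(\ii,\Rn)$, whose canonical process is also denoted by $X$. The restriction of a process $S$ to a time interval $I$ is $S_I$. Filtrations are made right-continuous and complete. We write $\HH^r$ for the $r$-dimensional Hausdorff measure.

\section{Main results. Hypotheses}\label{sec-hyp}

\subsection*{Basic definitions}

\subsubsection*{Reversing time}
The reversal of a c\`adl\`ag process $S$ is $S^*_t:=S_{(T-t)^-}$, $0\le t<T$. Unless otherwise stated it is equipped with its own filtration. It is a semimartingale if it is one on $[0,T-t_o]$ for every $0<t_o<T$.

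\subsubsection*{Characteristics}
An \emph{It\^o semimartingale} is a semimartingale whose characteristics are absolutely continuous in time. We use the truncation function $\xi\1_{\{|\xi|\le1\}}$. We say that $S$ has the \emph{Markov characteristics} $(b,a,J)$ if its drift is $b_t(S_t)\,dt$, its diffusion part is $a_t(S_t)\,dt$, and its jumps to $dy$ are compensated by $J_{t,S_{t^-}}(dy)\,dt$. Its law then solves the martingale problem for
\begin{multline*}
\mathcal L_tu(x)=b_t(x)\cdot\nabla u(x)+\tfrac12\mathrm{tr}\big(a_t(x)\nabla^2u(x)\big)\\
+\int\big[u(y)-u(x)-\1_{\{|y-x|\le1\}}\nabla u(x)\cdot(y-x)\big]J_{t,x}(dy).
\end{multline*}
The characteristics of $X^*$ at time $T-t$ are indexed by the forward time $t$.

\subsection*{The equation}
Let $L$ be a L\'evy process in $\Rm$ with Gaussian covariance $\cov$ and L\'evy measure $\nu$. Let $V_1,\dots,V_m$ be vector fields on $\Rn$. Write $y\cdot V:=\sum_iy^iV_i$, and let $e^{y\cdot V}$ be its flow at time one. We consider the Marcus equation \cite{KPP95}
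\begin{equation}\label{eq-sde}
\begin{split}
dX_t={}&b(t,X_t)\,dt+\sum_iV_i(X_{t^-})\,dL^i_t+\frac12\sum_{i,j}\cov^{ij}(DV_i\,V_j)(X_t)\,dt\\
&+\big[e^{\Delta L_t\cdot V}X_{t^-}-X_{t^-}-\Delta L_t\cdot V(X_{t^-})\big],
\end{split}
\end{equation}
with $X_0$ independent of $L$. For constant fields this is \eqref{eq-add}.

When the $V_i$ are complete and commute, we set
\[
\Psi(y,z):=e^{y\cdot V}z,\qquad W(t,y,z):=\big(D_z\Psi(y,z)\big)^{-1}\,b\big(t,\Psi(y,z)\big).
\]
Then $\partial_{y^i}\Psi=V_i(\Psi)$, and It\^o's formula gives the Doss--Sussmann representation \cite{Dos77,Sus78} of the solution:
\begin{equation}\label{eq-ds}
X_t=\Psi(L_t,Z_t),\qquad \dot Z_t=W(t,L_t,Z_t),\qquad Z_0=X_0.
\end{equation}
For \eqref{eq-add}, $W(t,y,z)=b(t,z+\sigma y)$.

\subsection*{Hypotheses}

\begin{hypotheses}\label{ass}\
\begin{enumerate}
\item[(A)] \emph{Analyticity.} The fields $V_i$ are real analytic on $\Rn$, and $b$ is real analytic in a neighbourhood of $\ii\times\Rn$.
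\item[(C)] \emph{Commutation.} The fields $V_i$ are complete and $[V_i,V_j]=0$ for all $i,j$.
\item[(N)] \emph{No compound Poisson functional.} If $\lambda\in\Rm$ and $\lambda\cdot\cov\lambda=0$, then $\nu(\{\xi:\lambda\cdot\xi\ne0\})$ is zero or infinite.
\item[(G)] \emph{No explosion.} For all $x\in\Rn$ and $\rho>0$, the solutions of
\begin{equation}\label{eq-ode}
\dot z_t=W(t,\ell_t,z_t),\qquad z_0=x,
\end{equation}
with $\ell$ measurable and $\|\ell\|_\infty\le\rho$, remain in one compact set during $\ii$.
\end{enumerate}
\end{hypotheses}

Hypothesis (G) holds when $b$ and the $V_i$ have bounded space derivatives. In dimension $m=1$, (N) only excludes the compound Poisson processes with drift.

\subsection*{Time reversal formula}

\begin{theorem}\label{res-main}
Assume Hypotheses \ref{ass}. Let $R$ be the law of the solution of \eqref{eq-sde}, for an arbitrary initial law. Let $P\ll R$ be a probability measure, for instance $P=R$ or any $P$ such that $H(P|R)<\infty$.
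\begin{enumerate}[(a)]
\item Under $P$, the process $X^*$ is an It\^o semimartingale.
\item If $P$ is Markov, with marginals $\pp_t$, then $X$ and $X^*$ have Markov characteristics $(\Bf,a,\Jf)$ and $(\Bb,a,\Jb)$, with the same $a$. For almost every $t$, the kernel $\Jb_t$ is the unique solution of the flux equation \eqref{eq-flux}.
\item If moreover $\cov=0$, the backward drift is determined by
\begin{equation}\label{eq-drift}
\int_s^t(\Bf_u+\Bb_u)(X_u)\,du=\lim_{\eps\to0}\int_s^tdu\int_{\eps<|y-X_u|\le1}(y-X_u)\,(\Jf+\Jb)_{u,X_u}(dy)
\end{equation}
for all $0<s<t\le T$, the limit being in $P$-probability.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{res-qi}, the assumption of Proposition \ref{res-crit} holds. This gives (a). Statements (b) and (c) follow from Lemma \ref{res-markov}.
\end{proof}

Identity \eqref{eq-drift} is the drift formula of \cite{CL22}, read as a principal value.

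\subsection*{Sharpness}
We say that $X$ \emph{reveals its past} on an event $\Omega_o$ if there is a Borel map $\Theta$ such that $X_{\ii}=\Theta(X_T)$ almost surely on $\Omega_o$.

The first statement below also covers the It\^o equation $dX_t=\sum_iV_i(X_{t^-})\,dL^i_t$. We denote by $\Gamma_\xi$ the effect of a jump $\xi$ of the noise: $\Gamma_\xi(x)=e^{\xi\cdot V}x$ for the Marcus equation, and $\Gamma_\xi(x)=x+\xi\cdot V(x)$ for the It\^o equation.

\begin{theorem}\label{res-sharp}
Let $0<\delta<1$.
\begin{enumerate}[(a)]
\item Let the $V_i$ be real analytic with bounded derivatives, and suppose that $\Gamma_\xi\Gamma_{\xi'}(x_0)\ne\Gamma_{\xi'}\Gamma_\xi(x_0)$ for some $\xi,\xi',x_0$. There is a symmetric pure jump L\'evy process, with bounded jumps and satisfying (N), with the following property. The solution of the driftless equation started at $x_0$ reveals its past with probability at least $1-\delta$, and $X^*$ is not a semimartingale.
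\item Let $L$ be any L\'evy process of unbounded variation. There is $g\in C_b^\infty(\RR\times\Rm)$ such that $X_t:=\big(L_t,\int_0^tg(s,L_s)\,ds\big)$ reveals its past with probability at least $1-\delta$, and $X^*$ is not a semimartingale.
\item Let $L$ be any L\'evy process violating (N). There is an affine function $g$ such that the flux equation of $X_t:=\big(L_t,\int_0^tg(s,L_s)\,ds\big)$ has no solution, for a set of times of positive measure. In this case $X^*$ is not an It\^o semimartingale.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec-sharp}.

\begin{corollary}\label{res-iff}
Let $V_1,\dots,V_m$ be real analytic with bounded derivatives. The following statements are equivalent.
\begin{enumerate}[(i)]
\item The fields $V_i$ commute.
\item The reversed solution of \eqref{eq-sde} is a semimartingale for every analytic drift with a bounded space derivative, every L\'evy process satisfying (N) and every initial law.
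\item The same holds for $b=0$ and deterministic initial positions.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{res-main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. If $[V_i,V_j](x_0)\ne0$, the corresponding flows do not commute at $x_0$ and Theorem \ref{res-sharp}(a) contradicts (iii).
\end{proof}

\begin{remarks}\
\begin{enumerate}[(i)]
\item The reversal is studied up to, but not including, the initial time. We do not know whether the semimartingale property always extends to the closed interval. Nor do we know whether it survives without (N), in which case the characteristics may be singular in time.
\item Corollary \ref{res-iff} is a statement about all drivers at once. A particular drift or a regular noise may restore the property for fields which do not commute.
\end{enumerate}
\end{remarks}

\section{Examples}\label{sec-ex}

\subsection*{Example 1. Polynomial drifts}
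For \eqref{eq-add}, Hypothesis (G) holds as soon as $z\cdot b(t,z+\sigma y)\le C_\rho(1+|z|^2)$ for $|y|\le\rho$. This covers the double well $b(x)=x-|x|^2x$. It also covers the drifts $b(x)=f+Kx+Q(x,x)$ with $Q$ bilinear and $x\cdot Q(x,x)=0$, such as the Lorenz systems and the Galerkin approximations of the Navier--Stokes equation. The noise may act on any set of coordinates, and no bracket condition has to be checked.

\subsection*{Example 2. Singular marginals}
Take $m=1$, $\cov=0$ and $\nu=\sum_k\eps_k^{-1}(\delta_{\eps_k}+\delta_{-\eps_k})$. If $\eps_k$ decreases fast enough, $L$ has unbounded variation and singular marginals. Let $dY_t=\sin(L_t+Y_t)\,dt$. The law of $(L_t,Y_t)$ is singular for every $t$, and Theorem \ref{res-main} applies.

\subsection*{Example 3. Equations which cannot be reversed}
Theorem \ref{res-sharp}(a) applies in the following cases.
\begin{enumerate}[-]
\item The scalar linear equation $dX_t=X_{t^-}\,dL^1_t+dL^2_t$. Here
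\[\Gamma_\xi\Gamma_{\xi'}(x)-\Gamma_{\xi'}\Gamma_\xi(x)=\xi^1\xi'^2-\xi'^1\xi^2.\]
\item The scalar equation $dX_t=\sigma(X_{t^-})\,dL_t$, for every analytic Lipschitz $\sigma$ which is not affine, started where $\sigma(x_0)\neq0$. Indeed, the maps $\Gamma_\xi$ commute at $x_0$ only if $[\sigma(x_0+\xi\sigma(x_0))-\sigma(x_0)]/\xi$ does not depend on $\xi$.
\item The Marcus equation with $V_i(x)=xK_i$, started at the identity, where the matrices $K_i$ span a non-abelian Lie algebra. Its solution is a L\'evy process in the corresponding group. Hence Kurtz's theorem fails in every non-abelian connected matrix group, even in the Heisenberg group.
\end{enumerate}
With a real Brownian motion, Theorem \ref{res-sharp}(b) gives a planar diffusion with a constant diffusion matrix and a $C_b^\infty$ drift whose reversal is not a semimartingale.

\subsection*{Example 4. The integrated Poisson process}
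Let $L$ be a Poisson process and $X_t=(L_t,\int_0^tL_s\,ds)$. Then $\pp_t$ has an atom at $(0,0)$, from which the process jumps to $(1,0)$, while $\pp_t(\{(1,0)\})=0$. So \eqref{eq-flux} has no solution. This process meets the assumptions of Example 1 in \cite[\S3]{CL22} (version of October 2021). Those assumptions are thus not sufficient by themselves, and must be supplemented by the absolute continuity condition in \cite[\S5]{CL22}. No result of \cite{CL22} is used below.

\section{Abstract criterion}\label{sec-abs}

\subsection*{It\^o semimartingales}
Call a predictable set \emph{negligible} if almost all its time sections have zero Lebesgue measure.

\begin{lemma}\label{res-ito}
A semimartingale $S$ is an It\^o semimartingale if and only if $\int\1_D\,dS=0$ for every negligible predictable set $D$. The class of It\^o semimartingales is stable under
\begin{enumerate}[(i)]
\item absolutely continuous changes of probability,
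\item passage to a smaller filtration to which the process is adapted,
\item composition with $C^2$ maps,
\item initial enlargement of the filtration by an independent variable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(B,C,\eta)$ be the characteristics of $S$ \cite[II.2]{JS03}, and consider the predictable increasing process $K:=\mathrm{Var}(B)+\mathrm{tr}\,C+(1\wedge|\xi|^2)*\eta$. The characteristics of $\int\1_D\,dS$ are those of $S$ restricted to $D$. So this integral vanishes if and only if $dK$ does not charge $D$. This holds for all negligible $D$ if and only if $dK\,d\PP\ll dt\,d\PP$ on the predictable $\sigma$-field. As $K$ is predictable, this means that $dK\ll dt$.

The semimartingale property and the stochastic integrals of bounded integrands are preserved under (i), and under (ii) by Stricker's theorem \cite[Ch.~II, IV]{Pro05}. This proves (ii). For (i), let $D$ be negligible for the new probability. It then coincides almost surely, for that probability, with $\{(\omega,t)\in D:\int_0^t\1_D\,ds=0\}$, all of whose sections are null. Statement (iii) follows from It\^o's formula, and (iv) does not change the characteristics.
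\end{proof}

The next lemma is the theorem of Kurtz, Jacod and Protter \cite{JP88}. We recall its proof, which also gives the It\^o property.

\begin{lemma}\label{res-kurtz}
For any L\'evy process $L$, the process $L^*$ is an It\^o semimartingale.
\end{lemma}

\begin{proof}
Let $N_t$ be the point measure of the sizes of the jumps in $(0,t]$. Let $L'$ be $L$ without its jumps larger than one, and put $\mathcal G_t:=\sigma(L'_u,N_u;\,u\ge t)$. Let $Y$ be $L'$, or $N(K)$ with $\nu(K)<\infty$. By exchangeability of the increments, $\EE(Y_s\mid\mathcal G_t)=(s/t)Y_t$ for $s\le t$. Hence $Y_t+\int_t^TY_u\,du/u$ is a backward martingale. In the reversed filtration, $L^*$ is thus a semimartingale whose drift and jump compensator are absolutely continuous. Its continuous quadratic variation is $\cov\,t$. We conclude with Lemma \ref{res-ito}(ii).
\end{proof}

\subsection*{The criterion}
Two random variables are \emph{quasi-independent} if their joint law is absolutely continuous with respect to the product of their laws. It suffices that it be absolutely continuous with respect to $\alpha\otimes\mu$, where $\alpha$ is the first marginal and $\mu$ is $\sigma$-finite. Indeed, the joint density then vanishes almost everywhere on the set where the density of the second marginal vanishes.

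\begin{proposition}\label{res-crit}
Let $X$ be given by \eqref{eq-ds}, with $\Psi$ of class $C^2$ and $W$ continuous and locally Lipschitz in $z$. Suppose that there is a random variable $\zeta$ such that $Z_T$ is a function of $\zeta$, and $L_{\io}$ and $\zeta$ are quasi-independent for every $0<t_o<T$. Then $X^*$ is an It\^o semimartingale under any $P\ll\Law(X)$.
\end{proposition}

\begin{proof}
Fix $t_o$ and work on the space of the pairs $(L_{\io},\zeta)$, with the filtration generated by $\zeta$ and $L^*$. Under the product of the marginals, $L^*$ is an It\^o semimartingale by Lemmas \ref{res-kurtz} and \ref{res-ito}(iv). By Lemma \ref{res-ito}(i), it remains one under the joint law.

Solving the differential equation \eqref{eq-ds} backward shows that $Z_t$ is a function of $Z_T$ and $L_{[t,T]}$. So $Z^*$ is adapted, and its paths are absolutely continuous. Hence $X^*=\Psi(L^*,Z^*)$ is an It\^o semimartingale. Lemma \ref{res-ito}(ii) and (i) complete the proof.
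\end{proof}

\begin{remark}
Assume (C) and (G), with smooth fields $V_i$ and a continuous drift which is locally Lipschitz in $x$. Suppose that $X_0$ has a Lebesgue density. Given $L$, the map $X_0\mapsto Z_T$ is locally bi-Lipschitz, so $Z_T$ has a conditional density and one may take $\zeta=Z_T$. The conclusions of Theorem \ref{res-main} then hold without (A) and (N). This classical argument is enough to add a Lipschitz drift to Example 3 of \cite{CL22}, where the initial law has a density. The work of Sections \ref{sec-id} and \ref{sec-ac} is needed for singular initial laws.
\end{remark}

\subsection*{Identification of the characteristics}

\begin{lemma}\label{res-markov}
Let $X$ be a Markov process such that both $X$ and $X^*$ are It\^o semimartingales in their own filtrations. Then they have Markov characteristics, with the same diffusion matrix $a$, and $\Jb_t$ is the unique solution of \eqref{eq-flux} for almost every $t$. If $a=0$, then \eqref{eq-drift} holds.
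\end{lemma}

\begin{proof}
There is no fixed time of jump, so $X^*$ is Markov too. Let $S$ be $X$ or $X^*$, and fix $s$. By the Markov property, the martingales of the filtration generated by $(S_u)_{u\ge s}$ are martingales of the full filtration after time $s$. The characteristics of $S$ after time $s$ are therefore the same in both filtrations. In particular, their increments after $s$ are measurable with respect to $\sigma(S_u;u\ge s)$.

By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $s$ the same is true of their predictable densities at time $s$. (For the jump kernel, use a countable determining family of test functions.) These densities are also measurable with respect to $\sigma(S_u;u\le s)$. As past and future are conditionally independent, they are almost surely functions of $S_s$. The Radon--Nikodym theorem for $ds\,d\PP$ provides jointly Borel versions.

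The quadratic variation does not depend on the direction of time, so the diffusion matrices agree. For a Borel function $f\ge0$ on $(0,T)\times\{x\ne y\}$, compute $\EE\sum_tf(t,X_{t^-},X_t)$ with each compensator:
\begin{equation}\label{eq-count}
\int f(t,x,y)\,\pp_t(dx)\Jf_{t,x}(dy)\,dt=\int f(t,x,y)\,\pp_t(dy)\Jb_{t,y}(dx)\,dt.
\end{equation}
This is \eqref{eq-flux} for almost every $t$. Uniqueness, $\pp_t$-almost everywhere, is that of a disintegration.

Suppose that $a=0$. Let $\Sigma^\eps$ be the sum of the jumps of $X$ in $(s,t]$ which are larger than $\eps$. Let $\overrightarrow C^\eps$ and $\overleftarrow C^\eps$ be the contributions of $\Jf$ and $\Jb$ to the double integral in \eqref{eq-drift}. The canonical representations of $X$ and $X^*$ \cite[II.2.34]{JS03} read
\begin{align*}
X_t-X_s&=\int_s^t\Bf_u(X_u)\,du+\lim_{\eps\to0}\big(\Sigma^\eps-\overrightarrow C^\eps\big),\\
X_s-X_t&=\int_s^t\Bb_u(X_u)\,du+\lim_{\eps\to0}\big(-\Sigma^\eps-\overleftarrow C^\eps\big),
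\end{align*}
with limits in probability. Their sum is \eqref{eq-drift}.
\end{proof}

\section{Identity principle}\label{sec-id}

Let $G$ be the range of $\cov$. In this section we assume that
\begin{equation}\label{eq-nd}
\nu(\Rm\setminus F)=\infty\quad\text{for every linear subspace $F$ with } G\subset F\subsetneq\Rm.
\end{equation}
Fix $0<t_o<T$. A function $u:[0,t_o]\times\Rm\to\RR$ is \emph{admissible} if it is real analytic in $y$, and if $u$ and all its $y$-derivatives are locally Lipschitz in $(s,y)$. The $y$-derivatives of an admissible function are admissible.

\begin{proposition}\label{res-id}
On an event of probability one, the following statements hold for all admissible functions $u$ simultaneously.
\begin{enumerate}[(a)]
\item If $u(s,L_s)=0$ for almost every $s<t_o$, then $u=0$.
\item Suppose that $u(\tau,L_\tau)=u(\tau,L_{\tau^-})$ for all $0<\tau<t_o$, and that $\partial_gu(s,L_s)=0$ for all $g\in G$ and almost every $s<t_o$. Then $u$ does not depend on $y$.
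\end{enumerate}
\end{proposition}

The exceptional set does not depend on $u$. So $u$ may depend on the whole path, in an anticipating way.

\begin{proof}
\emph{A flag of subspaces.} The normalized small jumps need not accumulate in all directions: think of a measure carried by a parabola. We therefore go through the directions one at a time. Put $F_0:=G$. If $F_j\ne\Rm$, let $\xi^\perp$ be the orthogonal projection of $\xi$ on $F_j^\perp$. By \eqref{eq-nd} and compactness of the sphere, there is a unit vector $f_j\in F_j^\perp$ such that
\[
\nu\Big(\Big\{\xi\notin F_j:\ |\xi|<\eps,\ \Big|\frac{\xi^\perp}{|\xi^\perp|}-f_j\Big|<\eps\Big\}\Big)=\infty\qquad\text{for all }\eps>0.
\]
Put $F_{j+1}:=F_j+\RR f_j$. The construction ends at $\Rm$.

\emph{The event.} Almost surely, $L$ has a jump in each of these sets during each nonempty open time interval. Next, for fixed $s$, the variable $\sqrt k\,(L_{s+1/k}-L_s)$ converges in law to $\mathcal N(0,\cov)$. For $g\in G$ and $\eps>0$, it is thus infinitely often within $\eps$ of $g$ with positive probability, hence with probability one by Blumenthal's law. So almost surely, for all rational $s$ and all $g$ in a fixed basis of $G$, it has a subsequence converging to $g$. We fix a path with these two properties.

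\emph{Small jumps.} We claim that, for any $j$ and any admissible $u$,
\begin{equation}\label{eq-J}
\begin{split}
&u(\tau,L_\tau)=u\big(\tau,L_\tau-(\Delta L_\tau)^\perp\big)\ \text{ for all }0<\tau<t_o\\
&\qquad\Longrightarrow\quad\partial_{f_j}u(s,L_s)=0\ \text{ for all }0\le s<t_o.
\end{split}
\end{equation}
Indeed, choose jumps $\xi_k\to0$ at times $\tau_k\downarrow s$ such that $\xi_k^\perp/|\xi_k^\perp|\to f_j$. Then
\[
0=\int_0^1\nabla_yu(\tau_k,L_{\tau_k}-\theta\xi_k^\perp)\cdot\frac{\xi_k^\perp}{|\xi_k^\perp|}\,d\theta\ \longrightarrow\ \partial_{f_j}u(s,L_s).
\]

\emph{Proof of (a).} Say that $u$ vanishes along $L$ if $u(s,L_s)=0$ for all $s<t_o$. By right-continuity, this is the assumption of (a). We prove by induction on $j$ that every admissible function vanishing along $L$ vanishes at $(s,L_s+f)$ for all $f\in F_j$ and $s<t_o$.

Let $u$ vanish along $L$. For small $h$,
\[
\nabla_yu(s,L_s)\cdot(L_{s+h}-L_s)=O\big(h+|L_{s+h}-L_s|^2\big).
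\]
Dividing by $\sqrt h$ gives $\partial_gu(s,L_s)=0$ for $g\in G$ and rational $s$. So $\partial_gu$ vanishes along $L$. Iterating, all derivatives of $u$ in the directions of $G$ vanish along $L$. By analyticity, this proves the case $j=0$.

Assume the case $j$, and let $u$ vanish along $L$. Taking left limits, $u$ also vanishes on $\{\tau\}\times(L_{\tau^-}+F_j)$. This set contains $(\tau,L_\tau-(\Delta L_\tau)^\perp)$. By \eqref{eq-J}, $\partial_{f_j}u$ vanishes along $L$. Iterating, so does $\partial_{f_j}^ku$ for every $k$. By the case $j$, all these derivatives vanish on $\{s\}\times(L_s+F_j)$. Analyticity gives the case $j+1$.

\emph{Proof of (b).} By (a), $\partial_gu=0$ for all $g\in G$. Suppose that $u$ is invariant under the translations of $F_j$. Then
\[
u\big(\tau,L_\tau-(\Delta L_\tau)^\perp\big)=u(\tau,L_{\tau^-})=u(\tau,L_\tau).
\]
By \eqref{eq-J} and (a), $\partial_{f_j}u=0$. So $u$ is invariant under $F_{j+1}$, and we conclude by induction.
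\end{proof}

\section{Analytic drift}\label{sec-ac}

In this section, Hypotheses \ref{ass} are in force. In particular $W$ is real analytic.

\begin{theorem}[Conditional absolute continuity]\label{res-ac}
Let $Z_0=x$ be deterministic. There are an integer $0\le r\le n$ and a Borel set $M\subset\Rn$, of $\sigma$-finite $\HH^r$-measure, such that for every $0<t_o<T$,
\[
\Law\big(L_{\io},Z_T\big)\ll\Law\big(L_{\io}\big)\otimes\HH^r|_M.
\]
\end{theorem}

\begin{corollary}\label{res-qi}
For any initial law and any $0<t_o<T$, the variables $L_{\io}$ and $\zeta:=(X_0,Z_T)$ are quasi-independent.
\end{corollary}

\begin{proof}
Let $Z^x$ be the solution started at $x$, and let $\mathcal N$ be a null set for the product $\Law(L_{\io})\otimes\Law(\zeta)$. For $\Law(X_0)$-almost every $x$, its section at $x$ is null for $\Law(L_{\io})\otimes\Law(Z_T^x)$. By Theorem \ref{res-ac}, this section is null for $\Law(L_{\io},Z^x_T)$. Since $X_0$ is independent of $L$, integrating in $x$ gives the result.
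\end{proof}

\subsection*{A reduction}
Let $E$ be the space spanned by $G$ and the support of $\nu$. There is $\gamma\in\Rm$ such that $L_t-t\gamma$ lives in $E$. Replacing $L_t$ by $L_t-t\gamma$ and $W(t,y,z)$ by $W(t,y+t\gamma,z)$, $y\in E$, we may assume that $E=\Rm$.

Then \eqref{eq-nd} holds. Indeed, let $G\subset F\subsetneq\Rm$ and take $\lambda\ne0$ orthogonal to $F$. We have $\lambda\cdot\cov\lambda=0$, and $\nu(\lambda\cdot\xi\ne0)>0$ because $E=\Rm$. By (N), this mass is infinite.

\subsection*{The control system}
Let $\mathbb B_\rho$ be the set of all $\ell\in L^\infty(\ii,\Rm)$ with $\|\ell\|_\infty\le\rho$. We equip it with the $L^1$ distance, for which it is separable. Let $z=z^\ell$ solve \eqref{eq-ode}, and let $A=A^\ell$ be the invertible matrix solving
\[
\dot A_t=D_zW(t,\ell_t,z_t)\,A_t,\qquad A_0=\mathrm{Id}.
\]
By (G) and Gronwall's lemma, $z$, $A$ and $A^{-1}$ are Lipschitz in time, and they are Lipschitz functions of $\ell\in\mathbb B_\rho$ for the uniform norm.

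The endpoint map $\Phi(\ell):=z_T^\ell$ is $C^1$ on $L^\infty$, with
\begin{equation}\label{eq-DPhi}
D\Phi(\ell)h=\int_0^T\kappa^\ell_s\,h_s\,ds,\qquad\kappa_s^\ell:=A_TA_s^{-1}D_yW(s,\ell_s,z_s).
\end{equation}
On $\mathbb B_\rho$, the kernels $\kappa^\ell$ are uniformly bounded and $\|\kappa^\ell-\kappa^{\ell'}\|_1\le C_\rho\|\ell-\ell'\|_1$.

Write $W_y:=W(\cdot,y,\cdot)$. For an analytic field $U(t,z)$ and $y\in\Rm$, put
\[
\DD_yU:=\partial_tU+(D_zU)\,W_y-(D_zW_y)\,U.
\]
A direct computation gives, for almost every $t$,
\begin{equation}\label{eq-transport}
\frac d{dt}\big[A_t^{-1}U(t,z_t)\big]=A_t^{-1}(\DD_{\ell_t}U)(t,z_t).
\end{equation}
Let $\UU$ be the smallest family of fields which contains all the differences $W_y-W_{y'}$ and is stable under all the operators $\DD_y$. Define
\[
\II:=\mathrm{span}\{U(0,x);\ U\in\UU\},\qquad r:=\dim\II.
\]

\begin{lemma}\label{res-rank}
For every bounded $\ell$, the rank of $D\Phi(\ell)$ is at most $r$.
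\end{lemma}

\begin{proof}
We show that $A_t^{-1}U(t,z_t)\in\II$ for all $U\in\UU$ and $t\in\ii$. This is true at $t=0$. Suppose it is true at time $s$, and that $\ell=y$ is constant on $[s,s']$. The function $t\mapsto A_t^{-1}U(t,z_t)$ is analytic on $[s,s']$. By \eqref{eq-transport}, its $k$-th derivative at $s$ is $A_s^{-1}(\DD_y^kU)(s,z_s)\in\II$. So it takes its values in $\II$. This proves the claim for step functions, and the general case follows by approximation in $\mathbb B_\rho$.

The columns of $D_yW$ are limits of multiples of differences $W_{y'}-W_y$. By \eqref{eq-DPhi}, the range of $D\Phi(\ell)$ lies in $A_T\II$.
\end{proof}

If $r=0$, then $\Phi$ is constant and Theorem \ref{res-ac} is trivial. From now on $r\ge1$.

\begin{lemma}\label{res-M}
There is a countable union $M$ of Lipschitz images of closed balls of $\RR^r$ which contains $\Phi(\ell)$ whenever $D\Phi(\ell)$ has rank $r$.
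\end{lemma}

\begin{proof}
This is the constant rank argument, carried out in the topology of $\mathbb B_\rho$. Let $\ell^0\in\mathbb B_\rho$ have rank $r$. Choose linear maps $\iota:\RR^r\to L^\infty$ and $p:\Rn\to\RR^r$ such that $pD\Phi(\ell^0)\iota=\mathrm{Id}$. For $\ell^1\in\mathbb B_\rho$, put
\[
\ell(\theta,\alpha):=\ell^0+\theta(\ell^1-\ell^0)+\iota\alpha,\qquad 0\le\theta\le1,\ \alpha\in\RR^r.
\]
By the estimates on $\kappa$, there is $\eps>0$ such that $pD\Phi(\ell(\theta,\alpha))\iota$ has an inverse of norm at most $2$ whenever $|\alpha|\le\eps$ and $\|\ell^1-\ell^0\|_1\le\eps$. Consider the equation
\[
\alpha'(\theta)=-\big(pD\Phi\,\iota\big)^{-1}pD\Phi\,(\ell^1-\ell^0),\qquad\alpha(1)=0,
\]
where $D\Phi$ is evaluated at $\ell(\theta,\alpha(\theta))$. Its right-hand side is bounded by $C\|\ell^1-\ell^0\|_1$. For $\ell^1$ close enough to $\ell^0$, it thus has a solution on $[0,1]$ with $|\alpha|\le\eps$.

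Along this solution, the derivative of $\theta\mapsto\Phi(\ell(\theta,\alpha(\theta)))$ belongs to the range of $D\Phi$ and to the kernel of $p$. By Lemma \ref{res-rank} this range has dimension at most $r$, and $p$ maps it onto $\RR^r$. So the derivative is zero, and $\Phi(\ell^1)=\Phi(\ell^0+\iota\alpha(0))$.

Hence $\Phi$ maps a neighbourhood of $\ell^0$ in $\mathbb B_\rho$ into $\{\Phi(\ell^0+\iota\alpha);|\alpha|\le\eps\}$. Countably many such neighbourhoods cover the points of rank $r$ in $\mathbb B_\rho$. Let $\rho$ run through the integers.
\end{proof}

\subsection*{The noise excites every available direction}
Fix $t_o$, and take $\ell=L$, so that $z=Z$. Write the Gaussian part of $L$ as $\sum_l\beta^lg_l$, where $(g_l)$ is a basis of $G$ and the $\beta^l$ are independent standard Brownian motions. Put
\[
h_{k,l}(s):=\frac{\sqrt{2t_o}}{k\pi}\sin\Big(\frac{k\pi s}{t_o}\Big)\1_{\{s\le t_o\}}\,g_l,\qquad k\ge1.
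\]
Consider the following vectors, where $\tau$ runs through the jump times in $(0,t_o)$:
\begin{equation}\label{eq-w}
\begin{split}
w_\tau&:=A_\tau^{-1}\big[W(\tau,L_{\tau^-},Z_\tau)-W(\tau,L_\tau,Z_\tau)\big],\\
w_{k,l}&:=\int_0^{t_o}A_s^{-1}D_yW(s,L_s,Z_s)\,h_{k,l}(s)\,ds.
\end{split}
\end{equation}

\begin{lemma}\label{res-span}
Almost surely, the span of the vectors \eqref{eq-w} contains $\II$, and $D\Phi(L)$ has rank $r$.
\end{lemma}

\begin{proof}
We work on the event of Proposition \ref{res-id}. For $\lambda\in\Rn$, the function
\[
u_\lambda(s,y):=\lambda\cdot A_s^{-1}W(s,y,Z_s)
\]
is admissible. We first show that
\begin{equation}\label{eq-key}
u_\lambda\text{ does not depend on }y\quad\Longrightarrow\quad\lambda\perp\II.
\end{equation}
Let $\UU_\lambda$ be the set of analytic fields $U$ such that $\lambda\cdot A_s^{-1}U(s,Z_s)=0$ on $[0,t_o]$. By assumption it contains all the differences $W_y-W_{y'}$. Let $U\in\UU_\lambda$. By \eqref{eq-transport}, the admissible function
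\[
(s,y)\mapsto\lambda\cdot A_s^{-1}(\DD_yU)(s,Z_s)
\]
vanishes at $(s,L_s)$ for almost every $s$. By Proposition \ref{res-id}(a), it vanishes identically, which means that $\DD_yU\in\UU_\lambda$ for all $y$. Hence $\UU\subset\UU_\lambda$, and taking $s=0$ gives \eqref{eq-key}.

Let $\lambda$ be orthogonal to all the vectors \eqref{eq-w}. Then $u_\lambda(\tau,L_\tau)=u_\lambda(\tau,L_{\tau^-})$ for all $\tau<t_o$. As the sines are complete in $L^2(0,t_o)$, we also have $\partial_gu_\lambda(s,L_s)=0$ for $g\in G$ and almost every $s$. Proposition \ref{res-id}(b) and \eqref{eq-key} give $\lambda\perp\II$. This is the first statement.

Let $\lambda$ be orthogonal to the range of $A_T^{-1}D\Phi(L)$. By \eqref{eq-DPhi}, $\nabla_yu_\lambda(s,L_s)=0$ for almost every $s$. Proposition \ref{res-id}(a) and \eqref{eq-key} give $\lambda\perp\II$ again. So the rank is at least $r$, and we conclude with Lemma \ref{res-rank}.
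\end{proof}

\subsection*{Proof of Theorem \ref{res-ac}}
Let $M$ be given by Lemma \ref{res-M}. It is $\sigma$-compact and has $\sigma$-finite $\HH^r$-measure. By Lemma \ref{res-span}, $Z_T\in M$ almost surely.

\subsubsection*{Coordinates on the noise}
Split $\Rm\setminus\{0\}$ into countably many shells of finite $\nu$-measure. We realize the jumps of $L$ in $(0,t_o)$ belonging to the $j$-th shell as $(\tau_{j,i},\xi_{j,i})_{i\le N_j}$. Here $N_j$ is a Poisson variable, the sizes $(\xi_{j,i})_{i\ge1}$ are i.i.d., the times $(\tau_{j,i})_{i\ge1}$ are uniform on $(0,t_o)$, and all these variables are independent. On $[0,t_o]$ we expand the Gaussian part as
\[
\frac s{t_o}\sum_l\beta^l_{t_o}g_l+\sum_{k,l}\gamma_{k,l}\,h_{k,l}(s),
\]
with independent standard normal variables $\gamma_{k,l}$.

Let $(\theta_i)$ be the list of all the $\tau_{j,i}$ and $\gamma_{k,l}$. Let $\mathcal R$ be the $\sigma$-field generated by the $N_j$, the $\xi_{j,i}$, the $\beta^l_{t_o}$ and the increments of $L$ after $t_o$. The $\theta_i$ have densities, and they are independent of each other and of $\mathcal R$. Moreover $L_{\io}$ is $\mathcal R$-measurable, because $L_{t_o}$ does not depend on the times of the earlier jumps.

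\subsubsection*{Finite dimensional sections}
Let $I$ be a set of $r$ indices, and condition on $\mathcal R$ and $(\theta_i)_{i\notin I}$. Then $L$ is the sum of a fixed c\`adl\`ag path and of $r$ terms of the form $\xi\1_{[\theta_i,T]}$ or $\theta_ih_{k,l}$. (An unused time $\tau_{j,i}$, $i>N_j$, contributes zero.) Since $\Phi$ is Lipschitz on each $\mathbb B_\rho$, we have $Z_T=\varphi_I(\theta_I)$ for a locally Lipschitz map $\varphi_I$, defined on an open subset of $\RR^r$. It is differentiable almost everywhere.

By \eqref{eq-DPhi}, its derivative with respect to $\gamma_{k,l}$ is $A_Tw_{k,l}$. Consider a jump $\xi$ at a time $\tau$ which is distinct from the other jump times; this holds for almost every $\theta_I$. Delaying it by $\eps$ replaces $L_s$ by $L_s-\xi$ on $[\tau,\tau+\eps)$. By right-continuity, this changes $Z_{\tau+\eps}$ by
\[
\eps\big[W(\tau,L_{\tau^-},Z_\tau)-W(\tau,L_\tau,Z_\tau)\big]+o(\eps).
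\]
So the derivative of $\varphi_I$ with respect to $\tau$ is $A_Tw_\tau$.

Let $\Omega_I$ be the event that the $r$ vectors \eqref{eq-w} attached to $I$ are linearly independent. By Lemma \ref{res-span}, the countably many events $\Omega_I$ cover almost all the probability space.

\subsubsection*{Conclusion}
Let $\mathcal N$ be a Borel null set for $\Law(L_{\io})\otimes\HH^r|_M$. Almost surely, the set $K:=\{z\in M;\ (L_{\io},z)\in\mathcal N\}$ satisfies $\HH^r(K)=0$. It is fixed by our conditioning. By the area formula \cite[3.2.3]{Fed69},
\[
\int_{\varphi_I^{-1}(K)}\sqrt{\det\big(D\varphi_I^{\mathsf T}D\varphi_I\big)}\ d\theta_I=0.
\]
As $\theta_I$ has a conditional density, $\PP(\{Z_T\in K\}\cap\Omega_I)=0$. Summing over $I$ gives $\PP((L_{\io},Z_T)\in\mathcal N)=0$.\hfill$\square$

\section{Sharpness of the hypotheses}\label{sec-sharp}

This section is devoted to the proof of Theorem \ref{res-sharp}.

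\begin{lemma}\label{res-reveal}
Suppose that $X_T=X_{T^-}$ almost surely, and that $X$ reveals its past on $\Omega_o$. Suppose also that for some $t_o>0$, with positive probability, $\Omega_o$ occurs and $X$ has infinite variation on $\io$. Then $X^*$ is not a semimartingale.
\end{lemma}

\begin{proof}
Otherwise it would also be a semimartingale under $\PP(\cdot\mid\Omega_o)$. Under this probability its filtration is constant, so that all local martingales are constant. Hence $X^*$ would have finite variation on $[0,T-t_o]$, almost surely on $\Omega_o$.
\end{proof}

\subsection*{Fields which do not commute}
We prove Theorem \ref{res-sharp}(a). The L\'evy measure will have so many atoms that, with high probability, none is used twice. The lack of commutation then allows one to read the order of the jumps from the terminal position.

\subsubsection*{Step 1. Stability}
Let $\nu$ be symmetric and carried by the unit ball, with $\int|\xi|^2\,d\nu\le1$. Let $\widetilde N$ be a compensated Poisson measure with intensity $dt\,\nu(d\xi)$, and $L_t:=\int_0^t\int\xi\,d\widetilde N$. Both the Marcus equation and the It\^o equation read
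\begin{multline*}
dX_t=\int\big[\Gamma_\xi(X_{t^-})-X_{t^-}\big]\,\widetilde N(dt,d\xi)\\
+\int\big[\Gamma_\xi(X_t)-X_t-\xi\cdot V(X_t)\big]\,\nu(d\xi)\,dt.
\end{multline*}
The two brackets are bounded by $C|\xi|(1+|x|)$ and $C|\xi|^2(1+|x|)$. On bounded sets, their Lipschitz constants are $O(|\xi|)$ and $O(|\xi|^2)$. So there is a unique strong solution, and $\EE\sup_{t\le T}|X_t|^2$ is bounded independently of $\nu$. If $\nu$ is finite, then $\int\xi\,d\nu=0$ and the solution simply applies $\Gamma_\xi$ at each jump $\xi$.

Let $\nu=\nu'+\nu''$ be a decomposition into symmetric measures, and let $X'$ be the solution driven by the jumps of $\nu'$ only. Stop $X$ and $X'$ when one of them leaves the ball of radius $\rho$. Doob's inequality and Gronwall's lemma bound their mean square distance by $C_\rho\int|\xi|^2\,d\nu''$. Hence for every $d>0$ there is $\eta(d)>0$, independent of $\nu'$ and $\nu''$, such that
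\begin{equation}\label{eq-stab}
\int|\xi|^2\,d\nu''\le\eta(d)\quad\Longrightarrow\quad\PP(|X_T-X'_T|>d)\le d.
\end{equation}

\subsubsection*{Step 2. Words}
Consider variables $\xi_1,\xi_2,\ldots\in\Rm$ and put $\xi_{-j}:=-\xi_j$. A \emph{word} is a finite, possibly empty, sequence $w=(j_1,\dots,j_q)$ of nonzero integers with distinct absolute values. It defines the analytic function
\[
F_w:=\Gamma_{\xi_{j_q}}\circ\dots\circ\Gamma_{\xi_{j_1}}(x_0).
\]
We claim that distinct words $w,w'$ define distinct functions. Recall that $\Gamma_0=\mathrm{Id}$. Note also that some $V_i(x_0)$ is nonzero, since otherwise all the $\Gamma_\xi$ would fix $x_0$.

If a letter $j$ belongs to $w$ and not to $w'$, set all the other variables to zero. Then $F_w=\Gamma_{\xi_j}(x_0)$, while $F_{w'}$ is $x_0$ or $\Gamma_{-\xi_j}(x_0)$, and these functions have different derivatives at zero. If $w$ and $w'$ have the same letters, two of them appear in opposite orders. Set the other variables to zero and use the assumption of the theorem. This proves the claim.

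We now assign values to $\xi_1,\xi_2,\dots$, one after the other. Suppose that none of the countably many differences $F_w-F_{w'}$ vanishes identically in the variables which are still free. Since the zero set of a nonzero analytic function is Lebesgue null, almost every value of the next variable preserves this property. We can thus choose each $\xi_j$ in any open ball, depending on the earlier choices, in such a way that \emph{distinct words give distinct points $F_w$}.

\subsubsection*{Step 3. The L\'evy measure}
We define levels $k=1,2,\dots$ inductively. Once the levels up to $k$ are built, the set $\mathcal W_k$ of the words in their letters is finite. Let $0<d_k\le2^{-k}$ be smaller than one third of the least distance between two of the points $F_w$, $w\in\mathcal W_k$.

To build level $k$, first choose $\eps_k>0$ and then a multiple $M_k$ of $m$ such that
\[
4\eps_k\le2^{-k}\min\big\{1,\eta(d_1),\dots,\eta(d_{k-1})\big\},\qquad \frac{T^2}{\eps_k^2M_k}\le\delta\,2^{-k}.
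\]
Assign the next $M_k$ variables as in Step 2, taking $M_k/m$ of them within distance $\eps_k^2$ of $\eps_ke_i$ for each vector $e_i$ of the canonical basis. Put
\[
\nu_k:=\frac1{2\eps_kM_k}\sum_{j\text{ in level }k}\big(\delta_{\xi_j}+\delta_{-\xi_j}\big),\qquad\nu:=\sum_k\nu_k.
\]
The measure $\nu_k$ has mass $1/\eps_k$, and $\int|\xi|^2\,d\nu_k\le4\eps_k$. So $\nu$ meets the conditions of Step 1, and $\sum_{l>k}\int|\xi|^2\,d\nu_l\le\eta(d_k)$. It satisfies (N): if $\lambda^i\ne0$, then $\lambda\cdot\xi\neq0$ on the atoms close to $\pm\eps_ke_i$ for all large $k$.

Let $N^{k,i}_t$ count the jumps of level $k$ close to $\pm\eps_ke_i$ up to time $t$. Doob's inequality and the Borel--Cantelli lemma give, almost surely,
\begin{equation}\label{eq-clock}
\sup_{t\le T}\big|m\eps_kN^{k,i}_t-t\big|\underset{k\to\infty}{\longrightarrow}0,\qquad 1\le i\le m.
\end{equation}

\subsubsection*{Step 4. Decoding}
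Let $\Omega_o$ be the event that no pair $\{\xi_j,-\xi_j\}$ is used more than once during $\ii$. Then
\[
\PP(\Omega_o^c)\le\sum_kM_k\Big(\frac T{\eps_kM_k}\Big)^2\le\delta.
\]
On $\Omega_o$, the jumps of levels at most $k$, in chronological order, form a word $w_k\in\mathcal W_k$. By \eqref{eq-stab} and the Borel--Cantelli lemma, almost surely on $\Omega_o$, we have $|X_T-F_{w_k}|\le d_k$ for all large $k$. For such $k$, the word $w_k$ is the element of $\mathcal W_k$ whose point is nearest to $X_T$. Deleting letters gives $w_l$ for $l\le k$. So all the words $w_l$ are Borel functions of $X_T$.

By \eqref{eq-clock}, the time of a given jump is the limit, as $k\to\infty$, of $\eps_k$ times the number of letters of level $k$ which precede it. Thus $X_T$ determines all the jumps of $L$, and therefore the path of $X$.

\subsubsection*{Step 5. Infinite variation}
Choose $i$ with $V_i(x_0)\ne0$. There are $c>0$ and a neighbourhood of $x_0$ in which, for all large $k$, each jump counted by $N^{k,i}$ moves $X$ by at least $c\eps_k$. The path stays in this neighbourhood during a random initial interval. On any subinterval $(s,t]$ of it, \eqref{eq-clock} shows that each large level contributes at least $c(t-s)/2m$ to the variation. So almost surely, $X$ has infinite variation on $\io$ for some rational $t_o>0$. Lemma \ref{res-reveal} completes the proof.\hfill$\square$

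\subsection*{Smooth drifts}
We prove Theorem \ref{res-sharp}(b). For each rational $t\in(0,T)$ and each $i\le m$, choose a countable dense set of numbers $q$ such that $\PP(L^i_t=q)=0$. Enumerate the resulting triples as $(t_k,i_k,q_k)_{k\ge1}$. The bits $\chi_k:=\1_{\{L^{i_k}_{t_k}>q_k\}}$ determine the path of $L$ almost surely.

Let $\Omega_k$ be the event that during $[t_k,t_k+\rho_k]$, the process $L^{i_k}-q_k$ stays in $(\rho_k,\infty)$ or stays in $(-\infty,-\rho_k)$. By right-continuity, we can choose $0<\rho_k<T-t_k$ such that $\PP(\Omega_k^c)\le\delta2^{-k}$. Let $\psi_k$ be a smooth probability density supported in $(t_k,t_k+\rho_k)$. Let $\phi_k$ be a smooth function equal to $0$ on $(-\infty,q_k-\rho_k]$ and to $1$ on $[q_k+\rho_k,\infty)$. Put
\[
g(t,y):=\sum_k\alpha_k\,\psi_k(t)\,\phi_k(y^{i_k}),
\]
where $0<\alpha_{k+1}\le\alpha_k/3$ and the $C^k$ norm of the $k$-th term is at most $2^{-k}$. Then $g\in C_b^\infty$.

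The event $\Omega_o:=\bigcap_k\Omega_k$ has probability at least $1-\delta$. On it,
\[
\int_0^Tg(s,L_s)\,ds=\sum_k\alpha_k\chi_k.
\]
Since $\alpha_k>\sum_{l>k}\alpha_l$, this number determines all the bits. So $X$ reveals its past on $\Omega_o$. As $L$ has infinite variation on every interval, Lemma \ref{res-reveal} applies.\hfill$\square$

\subsection*{Compound Poisson functionals}
We prove Theorem \ref{res-sharp}(c). If (N) fails, there are $\lambda\in\Rm$ and $\gamma\in\RR$ such that $\lambda\cdot L_t-\gamma t$ is a nonzero compound Poisson process. Take $g(t,y):=\lambda\cdot y-\gamma t$, and consider
\[
S:=\big\{(t,y,z)\in(0,T)\times\Rm\times\RR;\ z=0,\ g(t,y)\ne0\big\}.
\]
The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Applied to $t\mapsto\int_0^tg(s,L_s)\,ds$, this shows that $(t,X_t)$ spends no time in $S$. So $S$ is null for $dt\,\pp_t$.

On the other hand, the first jump of $g(t,L_t)$ occurs before $T$ with positive probability, and it sends $(t,X_t)$ into $S$. If \eqref{eq-flux} had a solution for almost every $t$, the expected number of jumps ending in $S$ would be zero, as in \eqref{eq-count}. This is a contradiction. By Lemma \ref{res-markov}, $X^*$ is not an It\^o semimartingale.\hfill$\square$

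\end{document}
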